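\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pee}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\En}{\mathcal E}
\newcommand{\un}{\mathbf 1}
\newcommand{\db}{\bar d}
\newcommand{\gcb}[1]{\mathrm{GCB}(#1)}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{On Gaussian concentration for Gibbs measures:\\ complete analyticity in the plane\\ and non-uniqueness in high dimension}
\author{Claude}
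\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider finite-range potentials on $S^{\Z^d}$, with $S$ finite, and assume only that one infinite-volume Gibbs measure satisfies a Gaussian concentration bound. In any dimension, we show that boundary conditions change the probability of a pattern by a factor at most exponential in the capacity of its support. For $d=2$, we prove that the bound is equivalent to complete analyticity on squares, without any assumption of monotonicity or shift invariance. For $d\geq5$, we prove that it does not even imply uniqueness of the Gibbs measure. A question of Chazottes, Moles, Redig and Ugalde thus has a positive answer in the plane and a negative one in high dimension.

\smallskip
\noindent{\footnotesize{\bf Keywords and phrases:} Gaussian concentration bound, complete analyticity, uniqueness of Gibbs measures, relative entropy, $\db$-distance, capacity, random surfaces.}
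\end{abstract}

\tableofcontents

\section{Introduction}

Concentration inequalities control the fluctuations of a function of many random variables through its sensitivity to each of them, whatever the form of the function \cite{blm}. The simplest case is that of independent spins $\omega_x$, $x\in\Z^d$. If changing the spin at $x$ changes $F$ by at most $\delta_x(F)$, then McDiarmid's inequality reads
\[
\E\big[e^{F-\E[F]}\big]\leq\exp\Big(\frac18\sum_x\delta_x(F)^2\Big).
\]
A random field which obeys this inequality, with some constant in place of $1/8$, is said to satisfy a Gaussian concentration bound (GCB). K\"ulske \cite{Kul} proved such a bound for Gibbs measures in Dobrushin's uniqueness regime. Chazottes, Collet and Redig \cite{CCR} drew many consequences from it, and contrasted it with the stretched-exponential bound of \cite{CCKR} for the low-temperature Ising model. Recently, Chazottes, Gallo and Takahashi \cite{CGT} used finitary codings to obtain GCB in the whole high-temperature phase of the Ising and Potts models.

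These results go from weak dependence to concentration. Can one go back? Chazottes, Moles, Redig and Ugalde \cite{CMRU} asked whether a Gibbs measure which satisfies GCB must be the only Gibbs measure for its potential. They proved uniqueness among shift-invariant measures (see also \cite{CR}), and stated their belief that uniqueness holds without this restriction. They also suggested that, for finite-range potentials, GCB might be equivalent to the complete analyticity of Dobrushin and Shlosman \cite{DS}. Other known consequences of GCB are Bernoullicity \cite{CGT} and transport inequalities \cite{CCR,CCR2}. None of them gives a rate of decay for the influence of a boundary condition.

In this paper we show that the answer depends on the dimension. In the plane, GCB for a single Gibbs measure is equivalent to complete analyticity on squares, for every finite-range potential. It therefore implies uniqueness, exponential decay of correlations, a logarithmic Sobolev inequality and analyticity of the pressure. For $d\geq3$ the equivalence fails. For $d\geq5$ we exhibit a shift-invariant finite-range potential with infinitely many Gibbs measures, one of which satisfies GCB. We do not settle the question of uniqueness for $d=3,4$.

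The difficulty in the plane is that the hypothesis concerns one measure and involves no conditioning, whereas the conclusion concerns all boundary conditions, including extremely unlikely ones. In the classical equivalence of Stroock and Zegarli\'nski \cite{SZ}, the functional inequality is assumed uniformly over volumes and boundary conditions. The closest single-measure result known to us is that a logarithmic Sobolev inequality implies uniform exponential ergodicity of the dynamics \cite{SZ2}. It relies on hypercontractivity, which GCB does not provide.

Our argument has three parts. First, GCB bounds the relative entropy created by a boundary condition by an electrostatic capacity. As a result, two Gibbs states in a planar region of size $R$ can be coupled with $O(\log R)$ disagreements on a typical curve joining two points of the boundary. Second, thermal noise erases any information carried by $o(\log R)$ disagreements per curve. Third, we close the gap between $O(\log R)$ and $o(\log R)$ by gluing two configurations together and applying GCB to the result.

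Several ideas come from elsewhere. The use of relative entropy and slowly varying test functions recalls \cite{FP}. Lemma \ref{lem:noise} is a quantitative relative of the zero-two law \cite{OS}. The gluing uses a conditionally independent copy, as in \cite{ZY}. That a one-dimensional boundary cannot carry information is the idea of Martinelli, Olivieri and Schonmann \cite{MOS}, who start from exponential weak mixing. The last step is a version of the constructive criterion of \cite{DS}. Our example for $d\geq5$ is one of Wegner's models \cite{Weg}. It is an analogue of the four-dimensional gauge theory of Borgs \cite{Borgs}, which is cited in \cite{CMRU} as a scenario that the methods there do not exclude.

Sections \ref{sec:setting} and \ref{sec:gibbs} fix the notation, and Section \ref{sec:results} contains the statements. The capacity bound is proved in Section \ref{sec:cap}, and the planar theorem in Sections \ref{sec:noise}--\ref{sec:planar}. The examples are treated in Section \ref{sec:examples}, which does not use Sections \ref{sec:cap}--\ref{sec:planar}.

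\section{Setting}\label{sec:setting}

\subsection{Configurations and functions}

Let $S$ be a finite set and $\Omega=S^{\Z^d}$. Distances in $\Z^d$ refer to the norm $|x|=\max_i|x_i|$, and $B_n=\{x:|x|\leq n\}$. For a local function $F$, let $\delta_x(F)$ be the largest change in $F$ caused by changing the spin at $x$, and let $\|\delta(F)\|_2^2=\sum_x\delta_x(F)^2$.

For a probability measure $\nu$ and a finite set $K$, we write $\nu(F)$ for the expectation of $F$ and $\nu(\omega_K)$ for the probability of the pattern $\omega_K$. The marginals on $K$ of two measures are compared through their total variation distance $\|\nu-\nu'\|_K\in[0,1]$, their relative entropy $H_K(\nu|\nu')$, and $\db_K(\nu,\nu')$, the least expected number of disagreements in $K$ under a coupling. Conditional mutual information is denoted by $I(\,\cdot\,;\,\cdot\,|\,\cdot\,)$.

\subsection{Gaussian concentration bound}

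\begin{definition}
A probability measure $\mu$ on $\Omega$ satisfies $\gcb D$ if, for every local function $F$,
\[
\mu\big(e^{F-\mu(F)}\big)\leq\exp\big(D\|\delta(F)\|_2^2\big).
\]
\end{definition}

By \cite[Lemma 5.1]{CCR}, this agrees with the definition in that paper. Suppose that $\mu$ satisfies $\gcb D$ and that $F$ depends only on the spins in $K$. The entropy inequality $\nu(\lambda F)\leq H_K(\nu|\mu)+\log\mu(e^{\lambda F})$, optimized over $\lambda$, gives for every $\nu$
\begin{equation}\label{eq:T}
|\nu(F)-\mu(F)|\leq2\sqrt{D\,H_K(\nu|\mu)}\;\|\delta(F)\|_2.
\end{equation}
If $\Gamma$ is a random subset of $K$, it follows that
\begin{equation}\label{eq:Trandom}
\E\big[\db_\Gamma(\nu,\mu)\big]\leq2\Big(D\,H_K(\nu|\mu)\sum_x\pee(x\in\Gamma)^2\Big)^{1/2}.
\end{equation}
Indeed, by Kantorovich duality $\db_\Gamma(\nu,\mu)=\nu(F_\Gamma)-\mu(F_\Gamma)$ for some $F_\Gamma$ with $\delta_x(F_\Gamma)\leq\un_\Gamma(x)$, and we apply \eqref{eq:T} to the average of $F_\Gamma$ over $\Gamma$.

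\section{Gibbs measures}\label{sec:gibbs}

\subsection{Potentials and specifications}

Throughout, $\Phi$ is a potential for which there are an integer $r\geq1$ and a number $J\geq1$ such that
\[
\Phi(X,\cdot)=0\ \text{ if }\operatorname{diam}X>r,\qquad\sup_x\sum_{X\ni x}\|\Phi(X,\cdot)\|_\infty\leq J.
\]
Shift invariance is not assumed unless stated. The letter $C$ denotes positive constants which, unless stated otherwise, depend only on $d,r,J$ and $D$. The inner and outer boundaries of a set are
\[
\partial^-K=\{x\in K:\dist(x,K^c)\leq r\},\qquad\partial^+K=\partial^-(K^c).
\]
For finite $V$, let $\gamma_V^\eta$ be the Gibbs distribution in $V$ with boundary condition $\eta$, seen as a measure on $\Omega$, and let $Z_V(\eta)$ be its partition function. Let $\G(V)$ be the set of mixtures of the measures $\gamma_V^\eta$. It decreases with $V$, and the Gibbs measures are the measures which belong to every $\G(V)$. We use three standard facts, for $\nu,\nu'\in\G(V)$ and $K\subset V$.

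\begin{itemize}
\item[(G1)] The function $\log Z_V$ depends only on the spins in $\partial^+V$. Both $\log Z_V$ and $\omega\mapsto\log\nu(\omega_K)$ have oscillation at most $2J$ at each site.
\item[(G2)] Conditioning $\nu$ on the spins in a finite set $A$ gives an element of $\G(V\setminus A)$. The measures $\nu$ and $\nu'$ have the same conditional law in $K$ given the spins in $\partial^-K$. So $\nu(\omega_K)/\nu'(\omega_K)$ depends only on these spins.
\item[(G3)] One has $\|\nu-\nu'\|_K\leq\|\nu-\nu'\|_{\partial^+V}\,\sup\|\gamma_V^\eta-\gamma_V^{\eta'}\|_K$, where $\eta$ and $\eta'$ range over the supports of $\nu$ and $\nu'$.
\end{itemize}

\begin{definition}
The potential $\Phi$ is \emph{completely analytic on cubes} (on squares if $d=2$) if there are $c_1,c_2>0$ such that
\[
\|\gamma_\Lambda^\eta-\gamma_\Lambda^{\eta'}\|_K\leq c_1e^{-c_2\dist(y,K)}
\]
for every cube $\Lambda$, every $K\subset\Lambda$, every $y\notin\Lambda$ and all $\eta,\eta'$ which differ only at $y$.
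\end{definition}

This is the strong mixing condition of \cite{MO,MOS}, also called restricted complete analyticity.

\subsection{Capacity}\label{sec:capdef}

For $\phi:\Z^d\to[0,1]$, put $|\nabla\phi|(x)=\max_{|x'-x|\leq r}|\phi(x)-\phi(x')|$ and $\En(\phi)=\sum_x|\nabla\phi|(x)^2$. The capacity of $K$ in $V$ is
\[
\capa_V(K)=\inf\{\En(\phi):\phi=1\text{ on }K,\ \phi=0\text{ outside }V\}.
\]
It is subadditive in $K$, as one sees by taking the maximum of two test functions.

In the plane, a site of $V$, or a square whose concentric double lies in $V$, has capacity at most $C$. Call \emph{bar} a set of sites of $V$ which lies within distance $Cr$ of a line segment, and whose distance to $V^c$ is everywhere at least a fixed fraction of the distance to the nearest end of the segment. Cut the segment dyadically according to the distance to its ends. Each piece is covered by a bounded number of such sites or squares. Hence, for $R\geq2$,
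\begin{equation}\label{eq:bar}
\text{a bar of length at most $CR$ has capacity at most }C\log R.
\end{equation}

\section{Main results}\label{sec:results}

\subsection{Arbitrary dimension}

\begin{theorem}\label{thm:cap}
Let $\mu$ be a Gibbs measure for $\Phi$ which satisfies $\gcb D$. For all finite $K\subset V$, all $\nu\in\G(V)$ and all $\omega$,
\[
\Big|\log\frac{\nu(\omega_K)}{\mu(\omega_K)}\Big|\leq C\capa_V(K).
\]
\end{theorem}

If $d\leq2$, then $\capa_{B_n}(K)\to0$ as $n\to\infty$, so $\mu$ is the only Gibbs measure. If $d\geq3$, every Gibbs measure $\nu$ satisfies $H_{B_n}(\nu|\mu)\leq Cn^{d-2}$, one power of $n$ below surface order.

\subsection{The plane}

\begin{theorem}\label{thm:plane}
Let $d=2$. The following are equivalent.
\begin{itemize}
\item[\textup{(a)}] Some Gibbs measure for $\Phi$ satisfies $\gcb D$ for some $D$.
\item[\textup{(b)}] The potential $\Phi$ is completely analytic on squares.
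\end{itemize}
If \textup{(a)} holds, then $c_1$ and $c_2$ can be chosen to depend only on $r$, $J$ and $D$.
\end{theorem}

The new implication is (a)$\Rightarrow$(b). The converse is known for shift-invariant potentials, through logarithmic Sobolev inequalities, and we include a short direct proof. Squares cannot be replaced by arbitrary sets (Remark \ref{rem:shapes}).

The known consequences of (b) now become consequences of concentration.

\begin{corollary}
Let $d=2$, let $\Phi$ be shift invariant, and let $\mu$ be a Gibbs measure which satisfies GCB. Then:
\begin{itemize}
\item[\textup{(i)}] correlations of local functions decay exponentially under $\mu$;
\item[\textup{(ii)}] the Glauber dynamics in squares satisfies a logarithmic Sobolev inequality, uniformly in the square and in the boundary condition;
\item[\textup{(iii)}] for every shift-invariant finite-range potential $\Psi$, the pressure of $\Phi+s\Psi$ is analytic in $s$ near $0$;
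\item[\textup{(iv)}] $\mu$ is a finitary factor of an i.i.d.\ field, with exponential tails for the coding radius.
\end{itemize}
\end{corollary}

\begin{proof}
Complete analyticity on squares implies (i)--(iii) by \cite{MO,MOS}. It implies (iv) by \cite[Theorem 1.1(b)]{Spi}, whose proof, as noted there, needs only squares when $d=2$.
\end{proof}

Whether GCB implies a finitary coding is asked in \cite{CGT}. Item (iv) gives the answer for planar finite-range potentials.

\subsection{Higher dimensions}

\begin{theorem}\label{thm:high}
\leavevmode
\begin{itemize}
\item[\textup{(a)}] For every $d\geq3$, there is a shift-invariant finite-range potential whose unique Gibbs measure satisfies GCB, and which is not completely analytic on cubes.
\item[\textup{(b)}] For every $d\geq5$, there is a shift-invariant finite-range potential which has a shift-invariant Gibbs measure satisfying GCB, and infinitely many other Gibbs measures.
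\end{itemize}
\end{theorem}

By \cite{SZ2}, a logarithmic Sobolev inequality for one Gibbs measure forces uniqueness. So the measure in (b) satisfies GCB but no logarithmic Sobolev inequality.

\section{Relative entropy and capacity}\label{sec:cap}

From here to the end of Section \ref{sec:ab}, $\mu$ is a Gibbs measure which satisfies $\gcb D$.

\begin{proof}[Proof of Theorem \ref{thm:cap}]
Fix $\phi$ as in the definition of $\capa_V(K)$. Write $\En=\En(\phi)$ and $K_t=\{\phi\geq t\}$ for $0<t\leq1$.

\emph{First step.} We show that
\begin{equation}\label{eq:KLcap}
H_K(\nu|\mu)+H_K(\mu|\nu)\leq C\En.
\end{equation}
Let $f_t(\omega)=\log\big(\nu(\omega_{K_t})/\mu(\omega_{K_t})\big)$ and $g(t)=\nu(f_t)-\mu(f_t)$. This is the sum of the two relative entropies on $K_t$. So $g$ is nonincreasing, and it is bounded because $V$ is finite.

By (G1) and (G2), $\delta_x(f_t)\leq4J\un_{\partial^-K_t}(x)$. The set of $t$ such that $x\in\partial^-K_t$ has length at most $|\nabla\phi|(x)$. Hence $F=\int_{t/2}^tf_s\,ds$ satisfies $\|\delta(F)\|_2\leq4J\sqrt\En$. It depends only on the spins in $K_{t/2}$, so \eqref{eq:T} gives
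\[
\frac t2\,g(t)\leq\nu(F)-\mu(F)\leq8J\sqrt{D\En\,g(t/2)}.
\]
Thus $m=\sup_tt^2g(t)$ satisfies $m\leq32J\sqrt{D\En m}$. Therefore $g(1)\leq m\leq C\En$, which gives \eqref{eq:KLcap}.

\emph{Second step.} Let $M=\partial^-K_{1/2}$ and $K'=K\setminus M$. At a site of $M$ where $\phi>3/4$, we have $|\nabla\phi|>1/4$. There are at most $16\En$ such sites, and they include those of $K\cap M$. By (G1), replacing $K$ by $K'$ changes the logarithm to be estimated by at most $C\En$. Moreover, the test function $\max(\un_M,\min(1,4\phi,4-4\phi))$ shows that $\capa_{V\setminus K'}(M)\leq C\En$.

By (G2) and Bayes' formula, for every $\xi$,
\[
\frac{\nu(\omega_{K'})}{\mu(\omega_{K'})}=\frac{\nu(\xi_M)}{\mu(\xi_M)}\cdot\frac{\mu(\xi_M|\omega_{K'})}{\nu(\xi_M|\omega_{K'})}.
\]
Take logarithms and integrate over $\xi$ with respect to $\mu$. The right-hand side becomes
\[
-H_M(\mu|\nu)-H_M\big(\mu\big|\mu(\cdot|\omega_{K'})\big)+H_M\big(\mu\big|\nu(\cdot|\omega_{K'})\big).
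\]
All these measures belong to $\G(V\setminus K')$. The first step, applied in $V\setminus K'$, bounds each term by $C\En$.
\end{proof}

We shall also need a conditional form of the theorem.

\begin{corollary}\label{cor:screen}
Let $U,K$ be finite and $X\subset U\cap K$. Let $\rho,\rho'\in\G(U)$ give the same deterministic values to the spins in $K\setminus U$. Then, for all $\omega$,
\[
\Big|\log\frac{\rho(\omega_X)}{\rho'(\omega_X)}\Big|\leq C\capa_U(U\cap\partial^-K).
\]
\end{corollary}

\begin{proof}
The outer boundary of $(U\cap K)\setminus\partial^-K$ lies in $(U\cap\partial^-K)\cup(K\setminus U)$. So $\rho$ and $\rho'$ have the same conditional law in $U\cap K$ given the spins in $U\cap\partial^-K$. On this last set, we compare both with $\mu$ by Theorem \ref{thm:cap}.
\end{proof}

\section{From $\db$-distance to total variation}\label{sec:noise}

The next lemma does not use concentration. It says that information can pass through $n$ successive cuts only if it is carried by at least order $\log n$ spins on an average cut.

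\begin{lemma}\label{lem:noise}
Let $\nu,\nu'\in\G(V)$, $n\geq2$, $V\supset U_1\supset\dots\supset U_{n+1}$ and $\Gamma_i\subset U_i\setminus U_{i+1}$. Assume that, for $1\leq i\leq n$, the measures $\nu$ and $\nu'$ have the same conditional law in $U_i$ given the spins in $\Gamma_i$. Then
\[
\|\nu-\nu'\|_{U_{n+1}}^2\leq\frac C{\log n}\Big(1+\frac1n\sum_{i=1}^n\db_{\Gamma_i}(\nu,\nu')\Big).
\]
\end{lemma}

\begin{proof}
Let $\rho=(\nu+\nu')/2$ and
\[
M_i(\omega)=\frac{\nu(\omega_{U_i})-\nu'(\omega_{U_i})}{\nu(\omega_{U_i})+\nu'(\omega_{U_i})}\in[-1,1].
\]
This is a reverse martingale under $\rho$. Its increments are orthogonal, so
\begin{equation}\label{eq:increments}
\frac1n\sum_{i=1}^n\rho(|M_i-M_{i+1}|)\leq n^{-1/2}.
\end{equation}
We also have
\[
\nu(M_i)-\nu'(M_i)=2\rho(M_i^2)\geq2\rho(|M_i|)^2\geq2\|\nu-\nu'\|_{U_{n+1}}^2.
\]

Fix $i\leq n$. By assumption, $M_i$ depends only on $\xi=\omega_{\Gamma_i}$. Let $P_\xi$ be the common conditional law in $U_{i+1}$ given $\xi$, and let $a(\xi)=P_\xi(|M_i(\xi)-M_{i+1}|)$. If $\xi$ and $\xi'$ differ at no more than $k$ sites, then $P_\xi\leq e^{4Jk}P_{\xi'}$ by (G1). Integrating the triangle inequality with respect to $P_\xi$, we get
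\[
|M_i(\xi)-M_i(\xi')|\leq a(\xi)+e^{4Jk}a(\xi').
\]
Under an optimal coupling of $\nu$ and $\nu'$ on $\Gamma_i$, there are more than $k$ disagreements with probability at most $\db_{\Gamma_i}(\nu,\nu')/k$. Hence
\[
\nu(M_i)-\nu'(M_i)\leq\frac2k\,\db_{\Gamma_i}(\nu,\nu')+2e^{4Jk}\rho(|M_i-M_{i+1}|).
\]
Take $k=(\log n)/(16J)$, average over $i$ and use \eqref{eq:increments}.
\end{proof}

\begin{lemma}\label{lem:bulk}
Let $\phi:\Z^d\to[0,1]$ have finite support, with $|\nabla\phi|\leq1/w$ for some $w\geq2$. For every $\nu\in\G(\{\phi>0\})$,
\[
\|\nu-\mu\|_{\{\phi=1\}}\leq C\Big(\frac{1+\En(\phi)}{\log w}\Big)^3.
\]
\end{lemma}

\begin{proof}
We may assume that $w$ is large. We first obtain the exponent $1/2$ in place of $3$. Let $n=\lfloor w/2\rfloor-1$, let $s$ be uniform in $[0,1]$, and put
\[
U_i=\Big\{\phi\geq\frac12+\frac{i-1+s}w\Big\},\qquad\Gamma_i=\partial^-U_i.
\]
The bound on $|\nabla\phi|$ ensures that $\Gamma_i\cap U_{i+1}=\emptyset$. If $i$ is uniform in $\{1,\dots,n\}$, then $\pee(x\in\Gamma_i)\leq4|\nabla\phi|(x)$. By Theorem \ref{thm:cap}, $H_{\{\phi\geq1/2\}}(\nu|\mu)\leq C\En(\phi)$. So \eqref{eq:Trandom} gives $\E[\db_{\Gamma_i}(\nu,\mu)]\leq C\En(\phi)$. Lemma \ref{lem:noise}, for a suitable $s$, gives the claim.

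Now apply this to $\phi_j=\min(1,(12\phi-2j)_+)$ for $j=0,\dots,5$. The set $\{\phi_j=1\}$ contains $\{\phi_{j+1}>0\}$ and its outer boundary. By (G3), the six bounds multiply.
\end{proof}

\section{Relative entropy near the boundary}\label{sec:gaps}

From now on $d=2$. Lemma \ref{lem:bulk} is useful only when the capacity is at most a small multiple of the logarithm of the distance to the boundary. A curve of size $R$ which reaches the boundary has capacity of order $\log R$, with a constant that we do not control. We shall cut a neighbourhood of such a curve into pieces to which the lemma applies. The gaps between the pieces must then be filled at a cost $o(\log R)$.

\subsection{Filling gaps}

Let $R\geq3$. Consider $k$ squares $Q_i=z_i+B_{10w_i}$, with integers $r\leq w_i\leq R$, such that the squares $z_i+B_{20w_i}$ are disjoint and contained in a finite set $V$. For $x\in Q_i$, let $u(x)$ and $v(x)$ be the absolute values of the two coordinates of $(x-z_i)/w_i$, in an order which is fixed in each square. Sets defined by conditions on $u$ and $v$ are subsets of $Q=\bigcup_iQ_i$. Fix $E\subset V\setminus Q$ and put
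\[
A(s,t)=E\cup\{u\leq s,\ v\geq t\},\qquad A^*=A(5,1).
\]
In each square, $A(s,t)$ consists of two rectangular arms which face each other across a gap.

\begin{lemma}\label{lem:gaps}
Let $\nu\in\G(V)$, $H^*=H_{A^*}(\nu|\mu)$ and $\tau=\|\nu-\mu\|_{A^*}$. Then
\[
H_{E\cup\{u\leq1\}}(\nu|\mu)\leq2H^*+Ck\big(\tau\log R+(\log R)^{2/3}\big).
\]
\end{lemma}

\begin{proof}
\emph{First step: two a priori bounds.} Let $1\leq t'\leq t\leq2$ and $4\leq s\leq5$. Let $X\subset\{u\leq2,v<t\}$, and let $Y,Y'\subset V$ contain $A(4,t)$ and be disjoint from $U=\{u\leq4,v<t\}$. Then, for $\rho,\rho'\in\{\mu,\nu\}$,
\begin{equation}\label{eq:S1}
\Big|\log\frac{\rho(\omega_X|\omega_Y)}{\rho'(\omega_X|\omega_{Y'})}\Big|\leq Ck\log R.
\end{equation}
This is Corollary \ref{cor:screen} with $K=\{u\leq3,v\leq3\}$. Indeed, $K\setminus U\subset A(4,t)$, and $U\cap\partial^-K$ consists of two bars in each square, to which \eqref{eq:bar} applies.

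Next, let $\bar O=\{\max(u,v)>8\}$ and $X=A(s,t')\setminus A(s,t)$. Then
\begin{equation}\label{eq:S2}
\Big|\log\frac{\mu(\omega_X|\omega_{A(s,t)\cup\bar O})}{\mu(\omega_X|\omega_{A(s,t)})}\Big|\leq Ck\log R.
\end{equation}
Here we take $U=Q\setminus(A(s,t)\cup\bar O)$ and $K=\{u\leq7,v\leq7\}$. The set $U\cap\partial^-K$ is the frame of $K$ with the arms removed, which is a union of six bars in each square.

\emph{Second step: gluing.} Let $N=\lceil(\log R)^{1/3}\rceil$. Take parameters $p,t\in[1,2]$, $s\in[4,5]$ and $q\in[8,9]$. We shall eventually average over them, uniformly and independently. Put $s^+=\lceil Ns\rceil/N$ and $t^-=\lfloor Nt\rfloor/N$, and define
\[
A=A(s,t)\ \subset\ A'=A(s^+,t)\ \subset\ A''=A(s^+,t^-)\ \subset\ A^*,
\]
\[
m=\{u\leq p,\ v<t\},\qquad O=\{\max(u,v)>q\},\qquad G=Q\setminus(A\cup O).
\]
So $m\subset G$ bridges the gaps, $E\cup\{u\leq1\}\subset A\cup m$, and $\partial^+G\subset A\cup O$.

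Let $\sigma$ have law $\nu$. Given $\sigma$, let $\sigma'$ have law $\mu(\cdot|\sigma_{A''})$. Let $\zeta$ be equal to $\sigma$ on $\{u\leq2\}$ and to $\sigma'$ elsewhere. Since $\sigma=\sigma'$ on $A''$, we have $\zeta=\sigma$ on $A\cup m$ and $\zeta=\sigma'$ on $A\cup O$. The law of $\sigma'$ has relative entropy at most $H^*$ with respect to $\mu$, and is within $\tau$ of $\mu$ in total variation. In the formulas below, $\E$ refers to $\sigma$ and $\sigma'$, the parameters being fixed.

The entropy $H_{A\cup m}(\nu|\mu)$ is at most the relative entropy of the law of $\zeta$ on $A\cup O\cup m$. By the chain rule,
\[
H_{A\cup m}(\nu|\mu)\leq H^*+\E\log\pee(\sigma_m|\sigma'_{A\cup O})-\E\log\gamma_G^\zeta(\zeta_m).
\]
Since conditioning reduces Shannon entropy,
\begin{align*}
\E\log\pee(\sigma_m|\sigma'_{A\cup O})&=I(\sigma_m;\sigma'_O|\sigma_A)+\E\log\nu(\sigma_m|\sigma_A)\\
&\leq I(\sigma_m;\sigma'_O|\sigma_A)+\E\log\gamma_G^\sigma(\sigma_m).
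\end{align*}
The configurations $\sigma$ and $\sigma'$ are conditionally independent given $\sigma_{A''}=\sigma'_{A''}$. The chain rule and the data processing inequality therefore give $I(\sigma_m;\sigma'_O|\sigma_A)\leq I_1+I_2$, where
\[
I_1=I(\sigma_m;\sigma_{A'}|\sigma_A),\qquad I_2=I(\sigma'_{A''};\sigma'_{\bar O}|\sigma'_{A'}).
\]
Finally, let $L=\log Z_{G\setminus m}-\log Z_G$. The difference $\log\gamma_G^\xi(\xi_m)-L(\xi)$ is minus the sum of the interactions which meet $m$ but not $G\setminus m$. It depends only on $\xi_{A\cup m}$, so it takes the same value at $\sigma$ and at $\zeta$. We conclude that
\begin{equation}\label{eq:split}
H_{E\cup\{u\leq1\}}(\nu|\mu)\leq H^*+I_1+I_2+I_3,\qquad I_3=\E[L(\sigma)-L(\zeta)].
\end{equation}

\emph{Third step: the averages of $I_1$ and $I_2$.} Fix $p$ and $t$. The function $e(s)=I(\sigma_m;\sigma_{A(s,t)}|\sigma_{A(4,t)})$ is nondecreasing, and $I_1=e(s^+)-e(s)$. By telescoping, the average of $I_1$ over $s$ is at most $e(5)/N$. By \eqref{eq:S1}, this is at most $Ck(\log R)/N$.

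For $I_2$, let
\[
j(\xi)=\log\frac{\mu(\xi_{\bar O}|\xi_{A''})}{\mu(\xi_{\bar O}|\xi_{A'})}.
\]
The numerator is the conditional law of $\sigma'_{\bar O}$ given $\sigma'_{A''}$. Positivity of relative entropy then gives $I_2\leq\E[j(\sigma')]$. By Bayes' formula and \eqref{eq:S2}, $|j|\leq Ck\log R$. Hence
\[
I_2\leq\mu(j)+Ck\tau\log R.
\]
Fix $s$, and let $\tilde e(t)=I(\omega_{A(s^+,t)};\omega_{\bar O}|\omega_{A(s^+,2)})$, where $\omega$ has law $\mu$. This function is nonincreasing, and $\mu(j)=\tilde e(t^-)-\tilde e(t)$. The average of $\mu(j)$ over $t$ is thus at most $\tilde e(1)/N$. By \eqref{eq:S2}, this is at most $Ck(\log R)/N$.

\emph{Fourth step: the average of $I_3$.} Fix $s^+$ and $t^-$. This fixes the law of $(\sigma,\zeta)$, while $s$ and $t$ remain uniform in intervals of length $1/N$. Let $\bar L$ be the average of $L$ over $p,q,s,t$.

By (G1), $\delta_x(L)\leq4J$ on $\partial^+G\cup\partial^+(G\setminus m)$, and $\delta_x(L)=0$ elsewhere. This set has at most $Cw_i$ sites in $Q_i$. It contains a given $x\in Q_i$ only if $u(x)$ or $v(x)$ is within $r/w_i$ of one of the parameters, which has probability at most $CN/w_i$. Therefore
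\[
\|\delta(\bar L)\|_2^2\leq\sum_{i=1}^kCw_i\cdot\frac{CN}{w_i}\leq CkN.
\]
The function $\bar L$ depends only on the spins in $Q\cap(A''\cup\bar O\cup\bar m)$, where $\bar m=\{u\leq2,v<t^-\}$. On $A''\cup\bar O\cup\bar m$, the density of the law of $\zeta$ with respect to $\mu$ is
\[
\frac{\nu(\xi_{A''})}{\mu(\xi_{A''})}\cdot\frac{\nu(\xi_{\bar m}|\xi_{A''})}{\mu(\xi_{\bar m}|\xi_{A''\cup\bar O})}.
\]
By \eqref{eq:S1}, the corresponding relative entropy is at most $H^*+Ck\log R$. By Theorem \ref{thm:cap}, we also have $H_Q(\nu|\mu)\leq Ck$. We apply \eqref{eq:T} to $\bar L$ twice, with the law of $\sigma$ and with that of $\zeta$. The average of $I_3$ is then at most
\[
C\sqrt{kN(H^*+k\log R)}\leq H^*+Ck(\log R)^{2/3}.
\]
Averaging \eqref{eq:split} over the parameters proves the lemma.
\end{proof}

\subsection{Tubes}

Let $h(x)=x_2$ or $h(x)=\min(x_1,x_2)$. We call $h$ the height. The set $\HH=\{h\geq1\}$ is a half-plane or a quadrant. For a large integer $R$ and an integer $a\in[R,2R]$, put
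\[
V_R=\HH\cap B_{4R}\setminus B_{R/2},\qquad T_a=\Big\{x\in\HH:\big||x|-a\big|\leq\frac{h(x)}{200}+2r\Big\}.
\]
At heights below $R/4$, the tube $T_a$ consists of two legs. Each is a narrow cone whose axis is orthogonal to the boundary of $\HH$. We note that
\begin{equation}\label{eq:count}
\#\big\{x\in\HH:h(x)=j,\ \big||x|-a\big|\leq j/5+2r\big\}\leq Cj,
\end{equation}
and that this set is empty for $j>3R$.

\begin{proposition}\label{prop:tube}
As $R\to\infty$, we have $H_{T_a}(\nu|\mu)=o(\log R)$, uniformly in $a$ and in $\nu\in\G(V_R)$, at a rate which depends only on $r,J,D$.
\end{proposition}

\begin{proof}
Fix an integer $n\geq2$, and put $k_0=n^2$, $k=n^3$ and $w_i=\lfloor R^{i/k}\rfloor$. We take $R$ large in terms of $n$. The constants $C$ do not depend on $n$.

Let $T'=T_a\cap\{h\geq101w_{k_0}\}$. On the axis of each leg, and for each $k_0<i<k$, place a square of radius $10w_i$ centred at height $100w_i$. Let $u$ be the coordinate transverse to the axis. We apply Lemma \ref{lem:gaps} to these squares, of which there are fewer than $2k$, with $V=V_R$ and $E=T'\setminus Q$. We have $T'\subset E\cup\{u\leq1\}$. The set $A^*$ lies in $\{||x|-a|\leq h/10\}$, and it is the union of the pieces
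\[
P_i=A^*\cap\{101w_i\leq h\leq99w_{i+1}\},\qquad k_0\leq i<k.
\]

Let $\alpha_i$ vanish outside $(100w_i,100w_{i+1})$, equal $1$ on $[101w_i,99w_{i+1}]$, and be linear in between. Define $\phi_i=0$ outside $\HH$ and, in $\HH$,
\[
\phi_i(x)=\alpha_i(h(x))\,\min\Big(1,\Big(2-\frac{10\,||x|-a|}{h(x)}\Big)_+\Big).
\]
Then $\phi_i=1$ on $P_i$, and the sets $\{\phi_i>0\}$ are disjoint subsets of $V_R$. Where $|\nabla\phi_i|$ is nonzero, it is at most $C/h\leq C/w_i$. By \eqref{eq:count}, $\En(\phi_i)\leq C(\log R)/k$.

By Lemma \ref{lem:bulk}, every element of $\G(\{\phi_i>0\})$ is therefore within $C/i^3$ of $\mu$ in total variation on $P_i$. This applies to both $\nu$ and $\mu$ conditioned on the previous pieces. Coupling the pieces one after another, we get
\[
\tau=\|\nu-\mu\|_{A^*}\leq C\sum_{i\geq k_0}i^{-3}\leq Cn^{-4}.
\]
Let $f=\log(\nu(\omega_{A^*})/\mu(\omega_{A^*}))$. Since $\capa_{V_R}(A^*)\leq\sum_i\En(\phi_i)\leq C\log R$, Theorem \ref{thm:cap} gives $|f|\leq C\log R$. Hence $H^*\leq\nu(f)-\mu(f)\leq C\tau\log R$. Lemma \ref{lem:gaps} now yields
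\[
H_{T'}(\nu|\mu)\leq\frac Cn\log R+Cn^3(\log R)^{2/3}.
\]

It remains to add the two tips $X=T_a\setminus T'$. We use Corollary \ref{cor:screen} with
\[
U=V_R\setminus T',\qquad K=\big\{x\in\HH:h\leq200w_{k_0},\ ||x|-a|\leq h/10+2r\big\}.
\]
Here $K\setminus U\subset T'$. In each leg, $U\cap\partial^-K$ consists of two slanted bars, two bars at the top on either side of $T'$, and a bounded number of sites at the bottom. By \eqref{eq:bar},
\[
\Big|\log\frac{\nu(\omega_X|\omega_{T'})}{\mu(\omega_X|\omega_{T'})}\Big|\leq C\log w_{k_0}\leq\frac Cn\log R.
\]
By the chain rule, $\limsup_RH_{T_a}(\nu|\mu)/\log R\leq C/n$, uniformly as stated. Since $n$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of the planar theorem}\label{sec:planar}

\subsection{The influence of one boundary spin}

\begin{lemma}\label{lem:cross}
There is a function $\varepsilon(R)\to0$, depending only on $r,J,D$, with the following property. Let $\Lambda$ be a finite set with $\Lambda\cap B_{4R}=\HH\cap B_{4R}$, and let $\Lambda'=\Lambda\setminus B_{R/2}$. If $\eta=\eta'$ outside $B_{R/2}$, then
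\[
\|\gamma_{\Lambda'}^\eta-\gamma_{\Lambda'}^{\eta'}\|_{\Lambda\setminus B_{3R}}\leq\varepsilon(R).
\]
\end{lemma}

\begin{proof}
Call the two measures $\nu$ and $\nu'$. They belong to $\G(V_R)$. Let $n=\lfloor R/2r\rfloor-1$ and $a_i=R+2ri$, and let $\lambda$ be uniform in $[0,1/200]$. Put
\[
U_i=\Lambda'\setminus\{x\in\HH:|x|-\lambda h(x)<a_i\},\qquad\Gamma_i=U_i\setminus U_{i+1}.
\]
The function $|x|-\lambda h(x)$ is $2$-Lipschitz, so $\partial^+U_{i+1}\subset\Gamma_i\cup(\Lambda^c\setminus B_{R/2})$. The hypothesis of Lemma \ref{lem:noise} thus holds, and $U_{n+1}\supset\Lambda\setminus B_{3R}$.

We have $\Gamma_i\subset T_{a_i}$ and $\pee(x\in\Gamma_i)\leq400r/h(x)$. By \eqref{eq:count}, $\sum_x\pee(x\in\Gamma_i)^2\leq C\log R$. Then \eqref{eq:Trandom} and Proposition \ref{prop:tube} give
\[
\E\big[\db_{\Gamma_i}(\nu,\nu')\big]\leq\E\big[\db_{\Gamma_i}(\nu,\mu)+\db_{\Gamma_i}(\nu',\mu)\big]=o(\log R),
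\]
uniformly in $i$. We conclude by Lemma \ref{lem:noise}, for a suitable $\lambda$.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $\Lambda$ be a rectangle with both sides between $\ell$ and $4\ell$, for some $\ell$. Let $\eta,\eta'$ differ only at $y\in\partial^+\Lambda$. Then, for all $\rho\geq1$,
\begin{equation}\label{eq:poly}
\psi(\rho):=\|\gamma_\Lambda^\eta-\gamma_\Lambda^{\eta'}\|_{\{x\in\Lambda:\,|x-y|\geq\rho\}}\leq C\rho^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $R=20^j\leq\ell/20$ be large. Suppose that the distance from $y$ to the nearest corner of $\Lambda$ is not in $(R/10,5R]$. This excludes at most two values of $j$. Our hypotheses on $\Phi$ and $\mu$ are preserved by lattice isometries. We may therefore assume that $\Lambda\cap B_{4R}=\HH\cap B_{4R}$ and $|y|\leq R/8$.

With $\Lambda'=\Lambda\setminus B_{R/2}$, all sites of $\partial^+\Lambda'$ are at distance at least $R/4$ from $y$. By (G3) and Lemma \ref{lem:cross},
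\[
\psi(5R)\leq\varepsilon(R)\,\psi(R/4).
\]
For $j$ larger than a constant, $\varepsilon(20^j)\leq20^{-3}$. Iterating gives \eqref{eq:poly} for $\rho\leq\ell$. The remaining range follows because $\psi$ is nonincreasing and vanishes for $\rho>4\ell+r$.
\end{proof}

\subsection{Concentration implies complete analyticity}\label{sec:ab}

Let $\ell\geq2r$, and let $\Lambda$ be a square of side at least $\ell$, or $\Lambda=\Z^2$. Consider a grid of horizontal and vertical strips of width $r$, with period $\ell+r$ and a uniformly random offset. Remove from $\Lambda$ those strips which leave at least $\ell$ rows or columns of $\Lambda$ on each side. What remains is a union $G$ of rectangles, which we call blocks. They have sides between $\ell$ and $4\ell$ and are at mutual distance larger than $r$, so $\gamma_G^\eta$ is a product over the blocks. Let $PF(\eta)$ be the average of $\gamma_G^\eta(F)$ over the offset.

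Let $\Delta$ be a block, let $F$ be a function of the spins in $\Delta$, and let $\eta,\eta'$ differ only at $z\in\partial^+\Delta$. Let $F_\rho$ be obtained from $F$ by freezing the spins at distance less than $\rho$ from $z$. Then $F_\rho-F_{\rho+1}$ depends only on spins at distance at least $\rho$ from $z$, and is bounded by $\sum_{|x-z|=\rho}\delta_x(F)$. Summing over $\rho$ and using \eqref{eq:poly}, we get
\[
|\gamma_\Delta^\eta(F)-\gamma_\Delta^{\eta'}(F)|\leq C\sum_{x\in\Delta}|x-z|^{-3}\delta_x(F).
\]
Put $\kappa(x)=(1+|x|)^{-3}\un_{\{|x|\leq5\ell\}}$. A site lies in the outer boundary of at most four blocks, and a site of $\Lambda$ lies outside $G$ with probability at most $2r/\ell$. Hence, for every local $F$,
\begin{align}
\delta_z(PF)&\leq\frac C\ell\sum_{x\in\Lambda}\kappa(x-z)\delta_x(F)&&(z\in\Lambda),\label{eq:in}\\
\delta_y(PF)&\leq\delta_y(F)+C\sum_{x\in\Lambda}\kappa(x-y)\delta_x(F)&&(y\notin\Lambda).\label{eq:out}
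\end{align}
The sum $\sum_x\kappa(x)$ is bounded independently of $\ell$.

Now let $\Lambda$ be a square, fix $y\notin\Lambda$, and put $\|F\|=\sum_{x\in\Lambda}e^{-|x-y|/\ell}\delta_x(F)$. By \eqref{eq:in}, we can choose $\ell$, depending only on $r,J,D$, such that $\|PF\|\leq\frac12\|F\|$. Since $\gamma_\Lambda^\eta(PF)=\gamma_\Lambda^\eta(F)$, it follows that $P^nF(\eta)\to\gamma_\Lambda^\eta(F)$. By \eqref{eq:out}, $\delta_y(P^nF)\leq\delta_y(F)+C\|F\|$ for all $n$.

Let $F$ be the indicator of an event which depends on the spins in $K\subset\Lambda$. If $\eta,\eta'$ differ only at $y$, we obtain
\[
|\gamma_\Lambda^\eta(F)-\gamma_\Lambda^{\eta'}(F)|\leq C\sum_{x\in K}e^{-|x-y|/\ell}\leq Ce^{-\dist(y,K)/(2\ell)}.
\]
For squares of side less than $\ell$ this bound is trivial. We have proved that (a) implies (b).\qed

\subsection{Complete analyticity implies concentration}

Assume (b), and let $\mu$ be any Gibbs measure. Take $\Lambda=\Z^2$ in the construction above. All blocks are then squares of side $\ell$. So \eqref{eq:poly}, and hence \eqref{eq:in}, hold with constants depending on $c_1,c_2,r$. For large $\ell$, the operator $P$ contracts both $\|\delta(\cdot)\|_2$ and $\sum_x\delta_x(\cdot)$ by a factor $1/2$. In particular, $P^nF\to\mu(F)$ uniformly.

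Under $\mu$, the blocks are independent given the spins outside $G$. McDiarmid's inequality, followed by Jensen's inequality for the offset, gives
\[
\log\mu\big(e^{\lambda(F-PF)}\big)\leq\lambda^2\ell^2\|\delta(F)\|_2^2/8.
\]
Write $F-\mu(F)=\sum_{n\geq0}(P^nF-P^{n+1}F)$, and apply H\"older's inequality with exponents $2^{n+1}$. This shows that $\mu$ satisfies $\gcb{\ell^2/2}$, and completes the proof of Theorem \ref{thm:plane}.\qed

\section{Examples in higher dimensions}\label{sec:examples}

\subsection{Concentration without complete analyticity}

We prove Theorem \ref{thm:high}(a) with an example in the spirit of Shlosman's Czech models \cite{Sh}. Let $\omega_x=(\sigma_x,\tau_x^1,\tau_x^2)\in\{-1,1\}^3$, with energy
\[
-\beta\sum_x\sum_{i=1,2}\tau^i_{x+e_3}\,\sigma_x\,\sigma_{x+e_i}.
\]
Replacing $\tau^i_{x+e_3}$ by $\tau^i_{x+e_3}\sigma_x\sigma_{x+e_i}$ is a bijection of $\Omega$ which has finite range, as does its inverse. It turns the model into a system of independent spins. So the Gibbs measure is unique, and it satisfies GCB by McDiarmid's inequality.

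Now take the cube $B_n$, with all $\tau$ equal to $1$ outside. Summing over the variables $\tau$ inside removes all terms with $x+e_3\in B_n$. The variables $\sigma$ on the square $B_n\cap\{x_3=n,\ x_j=0\text{ for }j>3\}$ then form a planar Ising model at inverse temperature $\beta$. For large $\beta$, changing its $O(n)$ boundary spins from $+1$ to $-1$ changes the law of its central spin by an amount bounded away from $0$. This rules out complete analyticity on cubes.\qed

\begin{remark}\label{rem:shapes}
For $d=2$, use the terms $\tau^i_{x+e_i}\sigma_x\sigma_{x+2e_i}$ instead. Again GCB holds, but in subsets of $2\Z^2$ one recovers the Ising model. So Theorem \ref{thm:plane} is false if squares are replaced by arbitrary sets.
\end{remark}

\subsection{A model of random surfaces}

Let $d\geq5$. A $j$-chain is a set of unit $j$-dimensional cells of $\Z^d$. Chains are added modulo $2$, $\partial$ is the boundary operator, and a cycle is a chain with zero boundary. The $2$-cells are called plaquettes. In a box, every cycle of positive dimension is the boundary of a chain in that box.

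A configuration is a $3$-chain $\sigma$, and its energy is $\beta|\partial\sigma|$. Attaching each cell to its lowest corner, we obtain a shift-invariant finite-range potential with $S=\{0,1\}^{\binom d3}$. Put $t=e^{-\beta}$. We prove that this potential satisfies Theorem \ref{thm:high}(b) when $t$ is small. From now on, constants depend only on $d$.

Let $\mu_n$ be the measure on $3$-chains in $B_n$ with weights proportional to $t^{|\partial\sigma|}$. In the variables $(-1)^{\sigma_c}$, this is a ferromagnet with plus boundary condition. By Griffiths' inequalities \cite{Gin}, $\mu_n$ converges to a shift-invariant Gibbs measure $\mu$.

The dimension enters through the following lemma. Its proof is a randomized version of the deformation argument of Federer and Fleming \cite{FF}.

\begin{lemma}\label{lem:fill}
For every finite $2$-cycle $Z$, there is a random finite $3$-chain $A$ such that $\partial A=Z$ and $\sum_c\pee(c\in A)^2\leq C|Z|$.
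\end{lemma}

\begin{proof}
Independently in each coordinate, choose progressions $\Z=L_0\supset L_1\supset\cdots$, where $L_{j+1}$ is one of the two progressions of step $2^{j+1}$ in $L_j$, picked at random. Let $\pi_j$ round integers down to $L_j$. It acts on chains of $\Z$ by sending $[x,x+1]$ to the path $[\pi_jx,\pi_j(x+1)]$, which is zero unless $x+1\in L_j$. Let $k_j$ send a point $x$ to the path $[\pi_{j+1}x,\pi_jx]$, and send edges to zero. Then $\partial\pi_j=\pi_j\partial$ and $\partial k_j+k_j\partial=\pi_j+\pi_{j+1}$. On $\Z^d$, the operator
\[
K_j=\sum_{i=1}^d\pi_{j+1}^{\otimes(i-1)}\otimes k_j\otimes\pi_j^{\otimes(d-i)}
\]
therefore satisfies $\partial K_j+K_j\partial=\pi_j^{\otimes d}+\pi_{j+1}^{\otimes d}$.

A plaquette $z$ has nonzero image under $K_j$ or $\pi_j^{\otimes d}$ only if the upper endpoints of its two sides lie in the corresponding progressions $L_j$. This has probability $4^{-j}$. So, almost surely, $A=\sum_jK_jZ$ is a finite sum and $\partial A=Z$.

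If a $3$-cell $c$ belongs to $K_jz$, then it is within distance $C2^j$ of $z$, and its directions include those of $z$. Moreover, its $d-3$ constant coordinates lie in the progressions $L_j$. This last event has probability $2^{-j(d-3)}$. It is independent of the condition on $z$, since it concerns other coordinates. Let $n_j(c)$ be the number of plaquettes of $Z$ within distance $C2^j$ of $c$. Then
\[
\pee(c\in K_jZ)\leq2^{-j(d-3)}\min\big(1,4^{-j}n_j(c)\big).
\]
Since $\sum_cn_j(c)\leq C2^{jd}|Z|$, we get $\sum_c\pee(c\in K_jZ)^2\leq C2^{-j(d-4)}|Z|$. As $d\geq5$, the triangle inequality in $\ell^2$ concludes the proof.
\end{proof}

\subsection{Gaussian concentration bound}

\begin{proposition}
For small $t$, the measure $\mu$ satisfies GCB.
\end{proposition}

\begin{proof}
Let $F$ be local. Let $\delta_c$ be its oscillation at the cell $c$, and $\|\delta\|^2=\sum_c\delta_c^2\leq C\|\delta(F)\|_2^2$. Take $n$ so large that $\delta_c=0$ for all cells which are not in $B_{n-1}$. It suffices to prove the bound for $\mu_n$, with a constant independent of $n$.

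\emph{First step.} Under $\mu_n$, the surface $\Gamma=\partial\sigma$ is a $2$-cycle in $B_n$ with weights proportional to $t^{|\Gamma|}$. Given $\Gamma$, the chain $\sigma$ has the law of $A+\partial\lambda$. Here $A$ is any chain in $B_n$ with $\partial A=\Gamma$, and $\lambda$ is a uniform $4$-chain in $B_n$. Let $f(\Gamma)=\mu_n(F|\Gamma)$. McDiarmid's inequality for $\lambda$ gives $\mu_n(e^{F-f}|\Gamma)\leq e^{C\|\delta\|^2}$. The same representation shows that
\[
|f(\Gamma)-f(\Gamma')|\leq w(\Gamma+\Gamma'),\qquad w(Z):=\min\Big\{\sum_{c\in A}\delta_c:A\text{ in }B_n,\ \partial A=Z\Big\}.
\]
The nearest-point retraction onto $B_n$ commutes with $\partial$. It sends each cell not in $B_n$ to zero or to a cell with $\delta_c=0$. Applying it to the chain of Lemma \ref{lem:fill} and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:w}
w(Z)\leq C\|\delta\|\,|Z|^{1/2}.
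\end{equation}

\emph{Second step.} Let $\Gamma,\Gamma'$ be independent copies and $X=f(\Gamma)-f(\Gamma')$. By Jensen's inequality, it remains to prove that $\E[e^X]\leq e^{C\|\delta\|^2}$. We swap clusters, as in \cite{vdB}. Two plaquettes are adjacent if they share an edge. Exchanging $\Gamma$ and $\Gamma'$ on a connected component $K$ of $\Gamma\cup\Gamma'$ preserves their joint law. So we may perform these exchanges according to independent fair coins, and first average over the coins. This average of $X$ is zero, since reversing all the coins changes its sign.

Let $b(K)$ be the sum of $\delta_c$ over the smallest box containing $K$. The coin of $K$ changes $X$ by at most $2b(K)$. Call $K$ heavy if $b(K)>1$. By \eqref{eq:w}, changing any set of coins of heavy components changes $X$ by at most
\[
C\|\delta\|\Big(\sum_{K\text{ heavy}}|K|\Big)^{1/2}\leq C\|\delta\|^2+\sum_{K\text{ heavy}}|K|.
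\]
Up to this error, we can replace $X$ by its average over these coins. McDiarmid's inequality for the other coins then contributes a factor $e^{b(K)^2/2}$ for each component which is not heavy. Altogether,
\[
\E[e^X]\leq e^{C\|\delta\|^2}\,\E\prod_K\big(1+b(K)^2e^{|K|}\big).
\]

Given distinct sets $K_1,\dots,K_m$, the probability that they are all components is at most $\prod_i(3t)^{|K_i|}$. Indeed, there are at most $3^{|K_i|}$ ways to occupy $K_i$, and erasing it multiplies the weight by at least $t^{-|K_i|}$. Expanding the product, we bound the last expectation by
\[
\exp\Big(\sum_{K\text{ connected}}b(K)^2(3et)^{|K|}\Big).
\]
If $|K|=j$, then $b(K)^2\leq Cj^d\sum\delta_c^2$, where the sum is over the cells within distance $Cj$ of $K$. There are at most $C^j$ connected sets of size $j$ within this distance of a given cell. For small $t$, the exponent is therefore at most $C\|\delta\|^2$.
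\end{proof}

\subsection{Non-uniqueness}

Let $\eta$ be the set of $3$-cells in $\{x_3\geq0,\ x_4=\dots=x_d=0\}$. Its boundary is the plane $\Pi=\{x_3=\dots=x_d=0\}$. Let $\nu_n$ be the Gibbs distribution of the cells in $B_n$ with boundary condition $\eta$. Outside $B_n$, the surface $\partial\sigma$ coincides with $\Pi$. Its part $\Gamma$ in $B_n$ has weights proportional to $t^{|\Gamma|}$ on the $2$-chains in $B_n$ whose boundary is the loop $\ell=\partial(\Pi\cap B_n)$.

Call \emph{mirror} a hyperplane $\{x_i=k+\frac12\}$ with $i\geq3$ and $k\in\Z$. The next lemma adapts the duplication and reflection arguments of Ginibre \cite{Gin} and van Beijeren \cite{vB}.

\begin{lemma}\label{lem:mirror}
If $Y$ is a set of plaquettes in $B_n$ which all cross the same mirror, then $\nu_n(Y\subset\Gamma)\leq\big(t/(1-t)\big)^{|Y|}$.
\end{lemma}

\begin{proof}
Put signs $U_e=\pm1$ on the edges of $B_n$. Let $U_p$ and $U_\ell$ be their products around a plaquette $p$ and along $\ell$, and let $\Av$ be the uniform average over the signs. Since $\Av[U_\ell\prod_{p\in\Gamma}U_p]=\un_{\{\partial\Gamma=\ell\}}$, we have
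\begin{equation}\label{eq:dual}
\nu_n(Y\subset\Gamma)=\frac{\Av\Big[U_\ell\prod_p(1+tU_p)\prod_{p\in Y}\frac{tU_p}{1+tU_p}\Big]}{\Av\big[U_\ell\prod_p(1+tU_p)\big]}.
\end{equation}
Call near side the side of the mirror which contains $\ell$. The reflection $\theta$ in the mirror maps the part of $B_n$ on the far side into the part on the near side. For each far edge $e$, replace the variable $U_e$ by $V_e=U_eU_{\theta e}$.

Fix all the $V_e$ and the signs of the edges which cross the mirror. This fixes $U_p$ for every plaquette $p$ which crosses the mirror. For a far plaquette $p$, with $V_p$ the product of the $V_e$ around $p$,
\[
(1+tU_p)(1+tU_{\theta p})=1+t^2V_p+t(1+V_p)U_{\theta p}.
\]
So $U_\ell\prod_p(1+tU_p)$ is a polynomial with nonnegative coefficients in the signs of the near edges. Its average over these signs is nonnegative. Hence \eqref{eq:dual} is the expectation of $\prod_{p\in Y}tU_p/(1+tU_p)$ under a probability measure, and the bound follows.
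\end{proof}

Let $\Pi'$ be a lattice plane parallel to $\Pi$, possibly $\Pi$ itself, and let $p$ be one of its plaquettes. Suppose that $p$ belongs to exactly one of $\partial\sigma$ and $\Pi$. Then $p$ is surrounded in $\Pi'$ by a circuit of edges, each of which borders exactly one plaquette of $\partial\sigma$ in $\Pi'$. Since $\partial\partial\sigma=0$, each of these edges also borders a plaquette of $\partial\sigma$ which is not in $\Pi'$. This plaquette belongs to $\Gamma$, and it crosses one of the $2(d-2)$ mirrors adjacent to $\Pi'$.

There are at most $m3^m$ circuits of length $m$ around $p$, and at most $(2d)^m$ choices for the $m$ distinct plaquettes attached to such a circuit. At least $m/(2d)$ of these plaquettes cross the same mirror. By Lemma \ref{lem:mirror}, for small $t$,
\[
\nu_n(p\in\partial\sigma+\Pi)\leq\sum_{m\geq4}m\,(6d)^m\Big(\frac t{1-t}\Big)^{m/(2d)}\leq\frac14.
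\]
Let $\nu$ be a limit point of $(\nu_n)$. It is a Gibbs measure. Under $\nu$, each plaquette of $\Pi$ belongs to $\partial\sigma$ with probability at least $3/4$, and each other plaquette parallel to $\Pi$ does so with probability at most $1/4$. The translates of $\nu$ in the directions orthogonal to $\Pi$ are therefore distinct Gibbs measures. This proves Theorem \ref{thm:high}(b).\qed

\end{document}
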